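\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\title{Convex sets that are not Lipschitz retracts of any Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a convex set need not be a Lipschitz retract of a Banach space, even if we are free to choose both the space and the bi-Lipschitz embedding. In fact, in every Banach space not isomorphic to a Hilbert space, the typical compact convex set is a Lipschitz retract of no Banach space. For $n$-dimensional convex sets the worst retraction constant has order exactly $\sqrt n$. The unit neighbourhood of a reflexive subspace is a Lipschitz retract of some Banach space if and only if the subspace is complemented. As an application, linear extension operators for Lipschitz functions cannot in general be replaced by positive ones.
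\end{abstract}

\maketitle

\section{Introduction}

This paper is about the gap between linear projections in Lipschitz free spaces and Lipschitz retractions in the underlying metric spaces.

We first fix the terminology. All Banach spaces are real. Given a metric space $M$ with a base point $0$, we write $\Lip_0(M)$ for the space of Lipschitz functions vanishing at $0$, $\F(M)$ for its canonical predual, and $\delta\colon M\to\F(M)$ for the canonical isometry. Every Lipschitz map from $M$ into a Banach space that vanishes at $0$ extends to a linear operator on $\F(M)$ of the same norm (see \cite{GK}).

Following H\'ajek and Quilis \cite{HQ}, a closed set $A\subset M$ is an \emph{$\F$-Lipschitz retract} of $M$ if $\delta\colon A\to\F(A)$ has a Lipschitz extension to $M$. Every Lipschitz retract has this property. As they point out, the converse holds when $A$ is a Lipschitz retract of $\F(A)$, and the barycenter map shows that Banach spaces are of this kind. Their example separating the corresponding separable retraction properties is built from disconnected sets. For a convex set there is no topological obstruction, and probability measures still have barycenters in the set. One may therefore expect convex sets to behave like Banach spaces. We measure this as follows.

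\begin{definition}
The \emph{retraction constant} $r(M)\in[0,\infty]$ of a metric space $M$ is the infimum of $\|R\|_{\Lip}\|i\|_{\Lip}$ over all Banach spaces $Z$ and all Lipschitz maps $i\colon M\to Z$ and $R\colon Z\to M$ with $R\circ i=\mathrm{Id}_M$. We say that $M$ is a \emph{Lipschitz retract of some Banach space} if $r(M)<\infty$.
\end{definition}

By linearizing $i$ we see that it is enough to consider $Z=\F(M)$ and $i=\delta$. Hence a complete metric space $A$ satisfies $r(A)<\infty$ exactly when it is a Lipschitz retract of every metric space of which it is an $\F$-Lipschitz retract.

Earlier work on convex sets concerns retractions from a \emph{given} space in which the set lies affinely. Lindenstrauss \cite{L} proved that a reflexive subspace which is a Lipschitz retract is complemented. Godefroy and Ozawa \cite{GO} asked whether every separable Banach space has a Lipschitz retraction onto a compact convex set with dense span. The closest work is that of H\'ajek and Medina \cite{HM}. They obtained linear projections from retractions onto very thin compact sets, and proved that $X$ is isomorphic to a Hilbert space if all its compact convex subsets are Lipschitz retracts of $X$. These results depend on the position of the set, and they give no lower bound for $r$. For instance, an uncomplemented subspace has $r=1$, and a ball has $r\le 2$, however badly they are placed. To our knowledge no convex set with $r=\infty$ was known.

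We show that the position of a subspace is recorded by the intrinsic metric of any sufficiently thin convex set around it. The main tool is developed in section 2. Godefroy and Kalton \cite{GK}, and Godefroy and Ozawa \cite{GO} for convex sets, constructed linear liftings into the free space by differentiating a product measure. We use the fact that such a lifting is tangent to the family of translates of that measure. This turns a retraction of $\F(C)$ onto $C$ into a Lipschitz map from the span of $C$ into $C$ which is close to a translation on a prescribed finite-dimensional ball of small radius.

Section 3 contains the main results. We prove that if $X$ is not isomorphic to a Hilbert space, then $r(K)=\infty$ for the typical compact convex set $K\subset X$ (Theorem \ref{main}). We also characterize the neighbourhoods of reflexive subspaces for which $r$ is finite (Theorem \ref{tube}), and find the order of the largest value of $r$ in dimension $n$ (Theorem \ref{dimension}).

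In section 4 we give two applications. The first is a separable Banach space in which no compact convex set with dense span is a Lipschitz retract of any Banach space. The second is a pair of compact metric spaces with a linear extension operator of norm one but no positive extension operator, together with a quantitative version for finite spaces.

\section{Tangent liftings in Lipschitz free spaces}

In this section $C$ is a closed convex subset of a Banach space $X$, and $E\subset X$ is a subspace of finite dimension $d\ge1$ such that $\rho B_E\subset C$ for some $\rho>0$. We also fix a separable closed subspace $Z$ with $E\subset Z\subset\overline{\spn}\,C$, and an Auerbach basis $e_1,\dots,e_d$ of $E$. Thus $\|e_i\|=1$, and $|a_i|\le\|e\|$ whenever $e=\sum_{i\le d} a_ie_i$. The base point of $C$ is $0$.

\begin{theorem}\label{tangent}
Suppose that $r(C)<\lambda$, let $0<\varepsilon<1$, and put
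$$h=\frac{\varepsilon^2\rho}{128\lambda^2d^4}.$$
Then there is a $\lambda$-Lipschitz map $g\colon Z\to C$ such that
$$\|g(e)-g(0)-e\|\le\varepsilon\|e\|\qquad\text{for all }e\in hB_E.$$
\end{theorem}

It is essential that $h$ does not depend on the thickness of $C$ in the directions outside $E$. The proof rests on the next lemma. The operators $U_u$ and the estimate (ii) are those of \cite{GK,GO}. What we add is (iii).

\begin{lemma}\label{lifting}
Let $0<s\le\rho/(4d)$ and $D=\frac\rho4B_E$. There are elements $\nu(u)\in\F(C)$ and linear operators $U_u\colon Z\to\F(C)$, for $u\in D$, such that $u\mapsto\nu(u)$ and $u\mapsto U_ux$ are continuous for each $x\in Z$, and:
\begin{itemize}
\item[(i)] $\|\nu(u)-\delta(u)\|\le 2ds$,
\item[(ii)] $\|U_u\|\le1$,
\item[(iii)] $\|\nu(u+e)-\nu(u)-U_ue\|\le d\|e\|^2/s$ whenever $u,u+e\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose finitely or countably many vectors $e_{d+1},e_{d+2},\dots$ in $C$ so that the whole sequence $(e_i)_{i\in I}$ is linearly independent and its closed span contains $Z$. We may assume that this closed span equals $Z$. Put $s_i=s$ for $i\le d$, and for $i>d$ choose $s_i>0$ with
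$$\sum_{i>d}s_i\le\frac12,\qquad\sum_{i>d}s_i\|e_i\|\le ds.$$
Give $[0,1]^I$ the product Lebesgue measure, and let $\xi(t)=\sum_it_is_ie_i$. Then $\|\xi(t)\|\le2ds$. For $u\in D$ the vector $w=2(u+\sum_{i\le d}t_ise_i)$ belongs to $\rho B_E\subset C$. Since $C$ is closed, convex and contains $0$, it follows that
$$u+\xi(t)=\tfrac12w+\sum_{i>d}t_is_ie_i\in C.$$
Write $t^{i,0}$ and $t^{i,1}$ for the points obtained from $t$ by setting its $i$-th coordinate to $0$ and $1$. We define
\begin{equation}\label{def}
\begin{split}
\nu(u)&=\int\delta\big(u+\xi(t)\big)\,dt,\\
U_ue_i&=\frac1{s_i}\int\Big(\delta\big(u+\xi(t^{i,1})\big)-\delta\big(u+\xi(t^{i,0})\big)\Big)\,dt,
\end{split}
\end{equation}
and extend $U_u$ linearly to the span of the $e_i$. Both expressions are continuous in $u$, and (i) is clear.

Let $f\in\Lip_0(C)$ have norm at most $1$, and extend it to a $1$-Lipschitz function on $X$. Fix $n\in I$, and apply Rademacher's theorem in the variables $t_1,\dots,t_n$ for each value of the remaining ones. We obtain that for almost every $t$ the directional derivative $\partial_xf(u+\xi(t))$ exists for all $x\in\spn\{e_1,\dots,e_n\}$, is linear in $x$, and is bounded by $\|x\|$. Moreover
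\begin{equation}\label{derivative}
\langle f,U_ux\rangle=\int\partial_xf\big(u+\xi(t)\big)\,dt.
\end{equation}
Indeed, for $x=e_i$ this follows by integrating first in $t_i$, and both sides are linear in $x$. Hence $\|U_ux\|\le\|x\|$, and $U_u$ extends to $Z$. This gives (ii) and the continuity of $u\mapsto U_ux$ for all $x\in Z$.

To prove (iii), write $e=\sum_{i\le d}a_ie_i$. By dominated convergence, the Lipschitz function $\sigma\mapsto\langle f,\nu(u+\sigma e)\rangle$ on $[0,1]$ has derivative
$$\int\partial_ef\big(u+\sigma e+\xi(t)\big)\,dt.$$
This is the integral in \eqref{derivative} for $x=e$, except that the first $d$ variables now range over the cube $[0,1]^d+\sigma(a_1,\dots,a_d)/s$. The symmetric difference of this cube and $[0,1]^d$ has measure at most $2\sigma d\|e\|/s$, and the integrand is bounded by $\|e\|$. So the derivative differs from $\langle f,U_ue\rangle$ by at most $2\sigma d\|e\|^2/s$. We finish by integrating in $\sigma$ and taking the supremum over $f$.
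\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
Let $R\colon\F(C)\to C$ be a $\lambda$-Lipschitz map with $R\circ\delta=\mathrm{Id}_C$. Note that $\lambda\ge 1$. Put
\begin{equation}\label{parameters}
a=\frac{\rho}{8d},\qquad s=\frac{\varepsilon a}{8\lambda d^2},\qquad\text{so that}\qquad h=\frac{\varepsilon s}{2\lambda d}\le\frac\rho8 .
\end{equation}
Take $\nu$ and $U$ from Lemma \ref{lifting}. Let $Q=\{\sum_{i\le d}u_ie_i\colon0\le u_i\le a\}\subset\frac\rho8B_E$, with its normalized Lebesgue measure, and define
$$g(x)=\int_QR\big(\nu(u)+U_ux\big)\,du,\qquad x\in Z.$$
The map $g$ takes values in the closed convex set $C$, and it is $\lambda$-Lipschitz by (ii).

Put $\varphi(u)=R(\nu(u))-u$ for $u\in D$. By (i) we have $\|\varphi(u)\|\le2\lambda ds$. If $e\in hB_E$, then $Q+e\subset D$, and (iii) gives
$$\Big\|g(e)-\int_Q\big(u+e+\varphi(u+e)\big)\,du\Big\|\le\frac{\lambda d\|e\|^2}{s}\le\frac\varepsilon2\|e\|.$$
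On the other hand, $g(0)=\int_Q(u+\varphi(u))\,du$. The symmetric difference of $Q$ and $Q+e$ has at most $2d\|e\|/a$ times the volume of $Q$. Therefore
$$\Big\|\int_Q\big(\varphi(u+e)-\varphi(u)\big)\,du\Big\|\le2\lambda ds\cdot\frac{2d\|e\|}{a}=\frac\varepsilon2\|e\|.$$
Adding the two estimates completes the proof.
\end{proof}

\section{Convex sets with large retraction constant}

Let $\mathcal K(X)$ denote the set of nonempty compact convex subsets of a Banach space $X$. It is a complete metric space under the Hausdorff distance. Our main goal is the following dichotomy.

\begin{theorem}\label{main}
Let $X$ be a Banach space.
\begin{itemize}
\item[(1)] If $X$ is isomorphic to a Hilbert space, then every $K\in\mathcal K(X)$ is a Lipschitz retract of $X$.
\item[(2)] Otherwise, the sets $K\in\mathcal K(X)$ that are not Lipschitz retracts of any Banach space form a residual subset of $\mathcal K(X)$.
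\end{itemize}
In particular, $X$ is isomorphic to a Hilbert space if and only if each of its compact convex subsets is a Lipschitz retract of its own Lipschitz free space.
\end{theorem}

\subsection{Linear operators from thin convex sets}

We begin with a quantitative form of the averaging argument of Lindenstrauss \cite{L}.

\begin{lemma}\label{linear}
Let $G$ and $Y$ be closed subspaces of a Banach space $X$ with $\dim G=n$, and let $E\neq\{0\}$ be a subspace of $G\cap Y$. Let $\lambda\ge1$ and $0<\varepsilon<1$. Suppose that $g\colon G\to X$ is $\lambda$-Lipschitz and
$$\dist(g(x),Y)\le\varepsilon\quad(x\in G),\qquad\|g(e)-e\|\le\varepsilon\quad(e\in B_E).$$
Then there is a linear operator $T\colon G\to Y$ which is the identity on $E$ and satisfies $\|T\|\le\lambda(1+4n^4\sqrt\varepsilon)$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be an Auerbach basis of $E$, and let $v_{d+1},\dots,v_n$ be unit vectors that lift an Auerbach basis of $G/E$. Let $x=\sum a_iv_i$. Then $|a_i|\le\|x\|$ for $i>d$, so $\|\sum_{i\le d}a_iv_i\|\le n\|x\|$. Thus $|a_i|\le n\|x\|$ for all $i$.

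Put $l_i=1/n$ for $i\le d$ and $l_i=\sqrt\varepsilon$ for $i>d$. Consider the box $B=\{\sum t_iv_i\colon0\le t_i\le l_i\}$, and let $B_i$ be its face $\{t_i=0\}$ with normalized measure. Define a linear map $S\colon G\to X$ by
$$Sv_i=\frac1{l_i}\int_{B_i}\big(g(x+l_iv_i)-g(x)\big)\,dx.$$
For $x^*\in X^*$, the functional $x^*\circ S$ is the mean over $B$ of the derivative of $x^*\circ g$, by the theorems of Rademacher and Fubini. Hence $\|S\|\le\lambda$.

Every $x\in B$ is the sum of $e=\sum_{i\le d}t_iv_i\in B_E$ and a vector of norm at most $n\sqrt\varepsilon$. So $\|g(x)-e\|\le\varepsilon+\lambda n\sqrt\varepsilon\le2\lambda n\sqrt\varepsilon$. It follows that $\|Sv_i-v_i\|\le4\lambda n^2\sqrt\varepsilon$ for $i\le d$. For $i>d$ we have $\dist(Sv_i,Y)\le2\sqrt\varepsilon$.

Set $Tv_i=v_i$ for $i\le d$, and for $i>d$ choose $Tv_i\in Y$ within $4\lambda n^2\sqrt\varepsilon$ of $Sv_i$. The bound on the coordinates gives $\|T-S\|\le4\lambda n^4\sqrt\varepsilon$.
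\end{proof}

For $n\in\mathbb N$ and $\lambda\ge1$ we write $\kappa(n,\lambda)=2^{-20}\lambda^{-2}n^{-28}$.

\begin{proposition}\label{thin}
Let $C$ be a closed convex subset of a Banach space $X$ with $r(C)<\lambda$. Let $G\subset\overline{\spn}\,C$ be a subspace of dimension $n$, let $Y\subset X$ be a closed subspace, and let $E\ne\{0\}$ be a subspace of $G\cap Y$. Suppose that for some $\rho>0$,
$$\rho B_E\subset C\qquad\text{and}\qquad\dist(x,Y)\le\kappa(n,\lambda)\rho\quad\text{for all }x\in C.$$
Then there is a linear operator $T\colon G\to Y$ which is the identity on $E$ and satisfies $\|T\|\le2\lambda$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{tangent} with $Z=G$ and $\varepsilon=1/(16n^8)$, and put
$$\tilde g(x)=\frac{g(hx)-g(0)}{h}.$$
This map is $\lambda$-Lipschitz, and $\|\tilde g(e)-e\|\le\varepsilon$ on $B_E$. Since $\kappa(n,\lambda)=\varepsilon^3/(256\lambda^2n^4)$ and $\dim E\le n$, we also have
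$$\dist(\tilde g(x),Y)\le2\kappa(n,\lambda)\rho/h\le\varepsilon .$$
Lemma \ref{linear} now applies, and $4n^4\sqrt\varepsilon=1$.
\end{proof}

\subsection{The typical compact convex set}

We use the theorem of Lindenstrauss and Tzafriri \cite{LT} in its local form: if all finite-dimensional subspaces of $X$ are ranges of projections with uniformly bounded norms, then $X$ is isomorphic to a Hilbert space.

\begin{lemma}\label{bad}
Suppose that $X$ is not isomorphic to a Hilbert space. For every finite-dimensional subspace $E_0\subset X$ and every $m\ge1$ there are finite-dimensional subspaces $E_0\subset E\subset G\subset X$ such that every projection of $G$ onto $E$ has norm greater than $m$.
\end{lemma}

\begin{proof}
Assume the contrary. By compactness of the balls of $E$, every finite-dimensional $E\supset E_0$ is then $m$-complemented in $X$. An arbitrary finite-dimensional subspace $F$ has codimension at most $d_0=\dim E_0$ in $F+E_0$. Lifting an Auerbach basis of the quotient shows that $F$ is $(1+d_0)$-complemented in $F+E_0$. Hence $F$ is $m(1+d_0)$-complemented in $X$, which contradicts the theorem just quoted.
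\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) is classical: take the nearest point map for an equivalent Hilbert norm. For (2) it is enough to show that, for each $m\in\mathbb N$, the set $\{K\in\mathcal K(X)\colon r(K)\ge m\}$ has dense interior.

Polytopes are dense in $\mathcal K(X)$. Fix a polytope $P$ and $\eta>0$. After a translation we may assume that $0\in P$. By Lemma \ref{bad}, there are finite-dimensional subspaces $E\subset G$ such that $P\subset E$ and every projection of $G$ onto $E$ has norm greater than $6m$. Let $d=\dim E$ and $n=\dim G$. Choose a $d$-dimensional simplex $\Delta_0$ and $\rho>0$ with $\rho B_E\subset\Delta_0\subset\eta B_E$. Put
$$\tau=\kappa(n,m)\rho/4,\qquad L=P+\eta B_E+\tau B_G .$$
The Hausdorff distance between $L$ and $P$ is at most $2\eta$. We claim that $r(K)\ge m$ for every $K$ sufficiently close to $L$.

Let $v_{d+1},\dots,v_n$ be unit vectors which together with $E$ span $G$. Let $\Delta\subset L$ be the $n$-dimensional simplex spanned by $\Delta_0$ and $\tau v_{d+1},\dots,\tau v_n$. Given $K\in\mathcal K(X)$, send each vertex of $\Delta$ to a nearest point of $K$, and extend this assignment to an affine map $x\mapsto c+Jx$ from $G$ to $X$. Then $c+J\Delta\subset K$. As $K$ tends to $L$, the vector $c$ tends to $0$ and $J$ tends to the inclusion map. Hence, for $K$ close enough to $L$:
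\begin{itemize}
\item[(a)] $\|Jx-x\|\le\frac12\|x\|$ for all $x\in G$,
\item[(b)] every point of $K-c$ is within $2\tau$ of $JE$.
\end{itemize}
The set $C=K-c$ contains $J\Delta$. So its span contains $JG$, and by (a) it contains $\frac\rho2B_{JE}$.

Suppose that $r(K)<m$. By (b), Proposition \ref{thin} applies to $C$ with the subspaces $JE\subset JG$, with $Y=JE$ and with radius $\rho/2$. It gives a projection $T$ of $JG$ onto $JE$ with $\|T\|\le2m$. Then $J^{-1}TJ$ projects $G$ onto $E$, and its norm is at most $2\cdot2m\cdot\frac32=6m$. This contradiction proves the claim.
\end{proof}

\subsection{Neighbourhoods of subspaces and finite-dimensional sets}

A subspace $Y$ is \emph{locally complemented} in $X$ if there is a constant $\lambda$ such that, for every finite-dimensional $G\subset X$, some linear operator $T\colon G\to Y$ of norm at most $\lambda$ is the identity on $G\cap Y$. The next result provides examples with nonempty interior.

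\begin{theorem}\label{tube}
Let $Y$ be a closed subspace of a Banach space $X$, and let
$$C_Y=\{x\in X\colon\dist(x,Y)\le1\}.$$
If $C_Y$ is a Lipschitz retract of some Banach space, then $Y$ is locally complemented in $X$. If $Y$ is complemented in its bidual, for instance if it is reflexive, then the following are equivalent:
\begin{itemize}
\item[(1)] $C_Y$ is a Lipschitz retract of some Banach space.
\item[(2)] $C_Y$ is a Lipschitz retract of $X$.
\item[(3)] $Y$ is linearly complemented in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r(C_Y)<\lambda$, let $G\subset X$ be finite-dimensional, and put $E=G\cap Y$. If $E=\{0\}$, take $T_G=0$. Otherwise, note that $C_Y$ spans $X$ and contains $\rho B_E$ for every $\rho$. Proposition \ref{thin} with $\rho$ large gives an operator $T_G\colon G\to Y$ of norm at most $2\lambda$ that fixes $E$. So $Y$ is locally complemented.

A pointwise weak$^*$ cluster point of the net $(T_G)_G$ is a bounded operator from $X$ to $Y^{**}$ that fixes $Y$. Composing it with a projection of $Y^{**}$ onto $Y$ shows that (1) implies (3).

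If $P$ is a projection onto $Y$, then $\dist(\cdot,Y)$ is an equivalent norm on $\ker P$. Radial retractions are Lipschitz, so
$$x\mapsto Px+\frac{x-Px}{\max\{1,\dist(x,Y)\}}$$
is a Lipschitz retraction of $X$ onto $C_Y$. Thus (3) implies (2), which clearly implies (1).
\end{proof}

In finite dimensions, the freedom to choose the ambient space does not improve the order of the worst case.

\begin{theorem}\label{dimension}
Let $r_n$ be the supremum of $r(K)$ over all compact convex subsets $K$ of $n$-dimensional normed spaces. Then $\frac16\sqrt n\le r_n\le\sqrt n$.
\end{theorem}

\begin{proof}
The upper bound is given by the nearest point map for the Euclidean norm from John's theorem. Since $r_n$ is nondecreasing and $r_1=1$, it remains to prove that $r_n\ge\sqrt n/4$ when $n\ge2$ is a power of $2$.

We use the classical subspace of Sobczyk \cite{S}. Let $H$ be the Sylvester--Hadamard matrix of order $n$ divided by $\sqrt n$. Then $H^2=\mathrm{Id}$ and $\operatorname{tr}H=0$, so $E=\ker(H-\mathrm{Id})$ is a subspace of $G=\ell_1^n$ of dimension $n/2$. If $P$ projects $G$ onto $E$, then $HP=P$, and
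\begin{equation}\label{hadamard}
\frac n2=\operatorname{tr}(HP)\le\frac1{\sqrt n}\sum_{i,j}|P_{ij}|\le\sqrt n\,\|P\|.
\end{equation}
Let $K=B_E+\kappa(n,\sqrt n)B_G$. If $r(K)<\lambda<\sqrt n/4$, then Proposition \ref{thin} with $Y=E$ gives a projection of norm less than $\sqrt n/2$, contrary to \eqref{hadamard}.
\end{proof}

\section{Approximability and positive extension operators}

\subsection{Compact convex sets with dense span}

A separable Banach space is \emph{approximable}, in the sense of Kalton \cite{K}, if its identity is the pointwise limit of an equi-uniformly continuous sequence of maps with relatively compact ranges.

\begin{proposition}\label{approximable}
Let $K$ be a compact convex subset of a Banach space with $r(K)<\lambda$, and let $Z=\overline{\spn}(K-K)$. Then the identity of $Z$ is the pointwise limit of a sequence of $\lambda$-Lipschitz maps with relatively compact ranges.
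\end{proposition}

\begin{proof}
We may assume that $Z\ne\{0\}$. Let $(E_m)$ be an increasing sequence of nonzero finite-dimensional subspaces of $\spn(K-K)$ with dense union. Each $E_m$ is contained in $\spn(P_m-P_m)$ for some polytope $P_m\subset K$. If $c_m$ is a relative interior point of $P_m$, then $K-c_m$ contains a ball of $E_m$ centred at $0$, and its closed span is $Z$.

Theorem \ref{tangent} with $\varepsilon=1/m$ gives a map $g_m\colon Z\to K-c_m$ and a radius $h_m$. Define
$$\psi_m(x)=\frac m{h_m}\Big(g_m\Big(\frac{h_m}mx\Big)-g_m(0)\Big).$$
These maps are $\lambda$-Lipschitz and have relatively compact ranges. Moreover $\|\psi_m(e)-e\|\le\|e\|/m$ on $mB_{E_m}$. So they converge to the identity on a dense set, and hence everywhere.
\end{proof}

It was recently shown in \cite{O} (Theorem 1.1 and its consequence in section 2) that some separable Banach space is not approximable. This yields a strong negative answer to the question of Godefroy and Ozawa.

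\begin{corollary}
There is a separable Banach space $X$ such that no compact convex subset of $X$ with dense span is a Lipschitz retract of any Banach space.
\end{corollary}

\begin{proof}
Let $X$ be separable and not approximable, and let $K$ be a compact convex set with dense span in $X$. Then $Z=\overline{\spn}(K-K)$ has codimension at most one. If $r(K)$ were finite, $Z$ would be approximable by Proposition \ref{approximable}. So would $Z\oplus\mathbb R$, and therefore $X$.
\end{proof}

\subsection{Linear extension operators that cannot be made positive}

Let $A\subset M$ be metric spaces, and let $\Lip(A)$ be the space of all real Lipschitz functions on $A$. An \emph{extension operator of norm at most $\lambda$} is a linear map $T\colon\Lip(A)\to\Lip(M)$ such that $(Tf)|_A=f$ and $\|Tf\|_{\Lip}\le\lambda\|f\|_{\Lip}$ for all $f$. Such an operator preserves constants. It is \emph{positive} if $f\ge0$ implies $Tf\ge0$.

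Operators built from partitions of unity are positive, including those that come from the gentle partitions of Lee and Naor \cite{LN}. Ambrosio and Puglisi \cite{AP} studied the signed and the positive notions in terms of optimal transport. We show that the two are different.

Two observations will be used. First, if $\delta(A)\subset M\subset\F(A)$ and we identify $A$ with $\delta(A)$, then
\begin{equation}\label{normone}
Tf(\mu)=f(0)+\langle f-f(0),\mu\rangle
\end{equation}
is an extension operator of norm one.

Second, let $A$ be a closed subset of a compact convex set $K\subset X$, and let $T$ be a positive extension operator from $A$ to $M$ of norm at most $\lambda$. For $x\in M$, the functional $f\mapsto Tf(x)$ is integration against a probability measure on $A$. Its barycenter $R(x)\in K$ satisfies $x^*(R(x))=T(x^*|_A)(x)$ for all $x^*\in X^*$. Hence
\begin{equation}\label{barycenter}
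R\colon M\to K\ \text{ is $\lambda$-Lipschitz, and }\ R(a)=a\ \text{ for all }a\in A.
\end{equation}

\begin{theorem}\label{positive}
Let $K$ be a compact convex set with $r(K)=\infty$. Then there is a compact metric space $M\supset K$ for which there is an extension operator from $K$ to $M$ of norm one, but no positive extension operator of finite norm. Moreover, $K$ is an $\F$-Lipschitz retract of $M$ but not a Lipschitz retract of $M$.
\end{theorem}

\begin{proof}
Assume that $0\in K$, and identify $K$ with $\delta(K)$. Let $N_m$ be the closed $1/m$-neighbourhood of $\delta(K)$ in $\F(K)$. There is no Lipschitz retraction $R\colon N_m\to K$. Otherwise the map
$$\mu\mapsto\big(1-m\dist(\mu,\delta(K))\big)R(\mu),$$
extended by $0$ outside $N_m$, would be a Lipschitz retraction of $\F(K)$ onto $K$.

Since $K$ is compact, Tychonoff's theorem gives a finite set $F_m\subset N_m$ such that there is no $m$-Lipschitz retraction of $\delta(K)\cup F_m$ onto $K$. The set $M=\delta(K)\cup\bigcup_mF_m$ is compact and has no Lipschitz retraction onto $K$. The inclusion of $M$ in $\F(K)$ is an $\F$-Lipschitz retraction. The statements about extension operators follow from \eqref{normone} and \eqref{barycenter}.
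\end{proof}

All the parameters in our arguments depend polynomially on the dimension, and this gives a finite version. It shows that a loss of the size found by Johnson and Lindenstrauss \cite{JL} for extension from finite sets can be caused by positivity alone.

\begin{theorem}\label{finite}
There is $c>0$ such that for every large $m$ there are finite metric spaces $A\subset M$ with $|A|\le m$ and the following properties. There is an extension operator from $A$ to $M$ of norm one, while every positive extension operator has norm at least $c\sqrt{\log m/\log\log m}$.
\end{theorem}

\begin{proof}
Let $n\ge256$ be a power of $2$, and let $E\subset G=\ell_1^n$ be as in \eqref{hadamard}, so that $d=n/2$. Put $\lambda=\sqrt n/16$, $\rho=1$ and $\varepsilon=1/(32n^8)$. Define $a$, $s$ and $h$ by \eqref{parameters}, and let
$$\tau=\varepsilon h,\qquad C=B_E+\tau B_G,\qquad\gamma=\min\Big\{\frac{\tau s}{2n^2},\frac{\varepsilon h}{10\lambda}\Big\}.$$
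Let $A$ be a maximal $\gamma$-separated subset of $C$ containing $0$. Then $|A|\le(1+4/\gamma)^n\le\exp(c_1n\log n)$ for an absolute constant $c_1$. By \eqref{normone}, it suffices to find a finite set $M$ with $\delta(A)\subset M\subset\F(A)$ that admits no positive extension operator of norm at most $\lambda$. The theorem then follows by taking the largest $n$ with $c_1n\log n\le\log m$.

Suppose that there is no such $M$. By \eqref{barycenter} and Tychonoff's theorem, there is a $\lambda$-Lipschitz map $R\colon\F(A)\to C$ with $R(\delta(p))=p$ for all $p\in A$. We regard $\F(A)$ as a subspace of $\F(C)$, and fix a Borel map $\pi\colon C\to A$ with $\|\pi(x)-x\|\le\gamma$.

Take the basis $v_1,\dots,v_n$ from the proof of Lemma \ref{linear}. Carry out the construction of Lemma \ref{lifting} with $Z=G$, with $e_i=v_i$ for $i\le d$ and $e_i=\tau v_i$ for $i>d$, and with $s_i=s$ for all $i$. Let $\nu'(u)\in\F(A)$ and $U'_u\colon G\to\F(A)$ be given by \eqref{def} with $\delta\circ\pi$ in place of $\delta$. They depend measurably on $u$, and
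$$\|\nu'(u)-\nu(u)\|\le\gamma,\qquad\|U'_ue_i-U_ue_i\|\le2\gamma/s.$$
The coordinates of $x\in G$ in the basis $(e_i)$ are bounded by $n\|x\|/\tau$. Hence $\|U'_u-U_u\|\le1$ and $\|U'_u\|\le2$. For $e\in hB_E$ we have $\|U'_ue-U_ue\|\le2dh\gamma/s\le2\gamma$. Consequently
\begin{align*}
\|\nu'(u+e)-\nu'(u)-U'_ue\|&\le d\|e\|^2/s+4\gamma,\\
\|R(\nu'(u))-u\|&\le\lambda\|\nu'(u)-\delta(\pi(u))\|+\gamma\le2\lambda ds+3\lambda\gamma .
\end{align*}

Define $g(x)=\int_QR(\nu'(u)+U'_ux)\,du$, with $Q$ as in the proof of Theorem \ref{tangent}. This is a $2\lambda$-Lipschitz map from $G$ to $C$. The two estimates in that proof acquire the additional terms $4\lambda\gamma$ and $6\lambda\gamma$, respectively. So
$$\|g(e)-g(0)-e\|\le\varepsilon h+10\lambda\gamma\le2\varepsilon h\qquad(e\in hB_E).$$
Thus $x\mapsto(g(hx)-g(0))/h$ satisfies the hypotheses of Lemma \ref{linear} with $Y=E$ and with the constants $2\lambda$ and $2\varepsilon$. We obtain a projection of $G$ onto $E$ of norm at most
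$$2\lambda\big(1+4n^4\sqrt{2\varepsilon}\big)=\sqrt n/4,$$
which contradicts \eqref{hadamard}.
\end{proof}

\begin{remark}
A compact convex set $K$ is a $1$-Lipschitz retract, through the barycenter, of its space of probability measures with the Wasserstein-$1$ metric. Hence, for the typical $K$ of Theorem \ref{main}(2), this Wasserstein space is not a Lipschitz retract of any Banach space either.

Our results do not characterize the individual compact convex sets with $r(K)<\infty$, because Proposition \ref{thin} requires a set whose thickness is polynomially small in the dimension. In particular, we do not know whether $r(K)<\infty$ implies that $K$ is a Lipschitz retract of its own closed span.
\end{remark}

\begin{thebibliography}{HQ22}

\bibitem[AP20]{AP} L. Ambrosio and D. Puglisi, \emph{Linear extension operators between spaces of Lipschitz maps and optimal transport}, J. Reine Angew. Math. 764 (2020), 1--21.

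\bibitem[GK03]{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

\bibitem[GO14]{GO} G. Godefroy and N. Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. 142 (2014), 1681--1687.

\bibitem[HM23]{HM} P. H\'ajek and R. Medina, \emph{Compact retractions and Schauder decompositions in Banach spaces}, Trans. Amer. Math. Soc. 376 (2023), 1343--1372.

\bibitem[HQ21]{HQ} P. H\'ajek and A. Quilis, \emph{Lipschitz retractions and complementation properties of Banach spaces}, arXiv:2106.13554.

\bibitem[JL84]{JL} W. B. Johnson and J. Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984), 189--206.

\bibitem[Kal12]{K} N. J. Kalton, \emph{The uniform structure of Banach spaces}, Math. Ann. 354 (2012), 1247--1288.

\bibitem[LN05]{LN} J. R. Lee and A. Naor, \emph{Extending Lipschitz functions via random metric partitions}, Invent. Math. 160 (2005), 59--95.

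\bibitem[Lin64]{L} J. Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. 11 (1964), 263--287.

\bibitem[LT71]{LT} J. Lindenstrauss and L. Tzafriri, \emph{On the complemented subspaces problem}, Israel J. Math. 9 (1971), 263--269.

\bibitem[Ope26]{O} OpenAI, \emph{A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}, preprint (2026), github.com/openai/math.

\bibitem[Sob41]{S} A. Sobczyk, \emph{Projections in Minkowski and Banach spaces}, Duke Math. J. 8 (1941), 78--106.

\end{thebibliography}
\end{document}
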